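\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=3.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\del}{\partial}
\newcommand{\delbar}{\bar\partial}
\newcommand{\eps}{\varepsilon}

\title[ABC Massey products of maximal length]{Polylogarithms and ABC Massey products of maximal length on Calabi--Yau manifolds}
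\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define ABC Massey products of any length on compact K\"ahler manifolds, assuming only that consecutive cup products vanish. On a simply connected $n$-fold they are zero beyond length $2n-3$. For every $n\geq 3$ we construct manifolds with holonomy $\SU(n)$ that attain this bound. The product is a single-valued multiple polylogarithm of weight $n-2$. For fourfolds it is, up to a factor $\pi^2$, the volume of an ideal hyperbolic octahedron.
\end{abstract}

\maketitle

\section{Introduction}

The $\del\delbar$-lemma forces all ordinary Massey products on a compact K\"ahler manifold to vanish \cite{DGMS}. It does not do the same for the ABC Massey products of \cite{AT}, which obstruct strong formality in pluripotential homotopy theory \cite{MS,Ste}. Non-zero triple products on simply connected projective manifolds were found in \cite{PSZ}.

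This raises the question of how much of this secondary structure survives when the holonomy is reduced. For holonomy $\Sp(n)$ none does: Contr\`o \cite{Con} proved that compact hyperk\"ahler manifolds are strongly formal. For holonomy $\SU(3)$, Mart\'in-Merch\'an and Stelzig \cite{MMS} found a non-zero triple product and identified it with a holomorphic linking number, the logarithm of a cross ratio. Triple products are only the first of a hierarchy of operations, and the hierarchy grows with the dimension. We show that holonomy $\SU(n)$ does not shorten it, in any dimension.

The operations we use compare the two formality zigzags of \cite{DGMS}, through $\ker\del$ and through $\ker\delbar$. For classes $x_1,\dots,x_k\in H=H(X;\C)$ with $x_px_{p+1}=0$ for all $p$, this gives an element
\[
\langle x_1,\dots,x_k\rangle_{ABC}\in H/(x_1H+Hx_k)
\]
of degree $|x_1|+\dots+|x_k|-(k-1)$. The shorter products need not vanish, and the indeterminacy is no larger than for three classes. These products are invariants of the pluripotential homotopy type, they vanish on strongly formal manifolds, and for $k=3$ they are the usual ones (Proposition \ref{prop:basic}).

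Their values will be higher linking numbers on $\CP^1$. Let $Z_1,\dots,Z_m$ be divisors of degree zero with disjoint supports, say $Z_j=\operatorname{div}(f_j)$. Put $\cL_{j,j}=\log|f_j|^2$. For $j<l$ there is a continuous function $\cL_{j,l}$ on $\CP^1$, unique up to a constant, which away from the supports is smooth and satisfies
\begin{equation}\label{eq:recursion}
\delbar\del\cL_{j,l}=\del\cL_{j,l-1}\wedge\delbar\cL_{l,l}+\delbar\cL_{j,j}\wedge\del\cL_{j+1,l}.
\end{equation}
It is a single-valued multiple polylogarithm of weight $l-j+1$. Evaluating functions on divisors linearly, we set
\begin{equation}\label{eq:link}
\langle Z_1,\dots,Z_m\rangle:=(2\pi)^{1-m}\,\cL_{1,m-1}(Z_m).
\end{equation}
For $m=2$ this is the holomorphic linking number, normalized as in \cite{MMS}.

\begin{thmintro}\label{thm:A}
Let $n\geq 3$ and $m=n-1$.
\begin{enumerate}
\item On a connected compact K\"ahler $n$-fold with $b_1=0$, every ABC Massey product of more than $2n-3$ classes of positive degree vanishes.
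\item For any distinct points $P_1,Q_1,\dots,P_m,Q_m\in\CP^1$ there is a simply connected projective $n$-fold $X$ with holonomy $\SU(n)$, with divisors $D_j,D_j'$ such that
\[
\int_{D_m'}\langle \underbrace{D_1,D_1',\dots,D_{m-1},D_{m-1}',D_m}_{2n-3}\rangle_{ABC}
=\frac{2\,i^{m}}{m-1}\,\langle P_1-Q_1,\dots,P_m-Q_m\rangle .
\]
For general points this number is non-zero, and $X$ carries non-zero products of divisors of each length $3,5,\dots,2n-3$.
\end{enumerate}
\end{thmintro}

Each length produces a new transcendental function. As a function of $P_m$, the right-hand side is transcendental over the field generated by all iterated integrals of length less than $n-2$ and their conjugates (Proposition \ref{prop:transc}). For $n=4$ it is $\pi^{-2}$ times the signed volume of the ideal octahedron with opposite vertices $P_j,Q_j$. The regular octahedron gives a holomorphic analogue of the Borromean rings: the shorter subproducts vanish, and the fivefold product is $\pm4/\pi^2$ times Catalan's constant (Example \ref{ex:borromean}).

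Part (2) rests on a general formula. It is a holomorphic counterpart of the theorem of Turaev and Porter that Massey products compute Milnor's higher linking numbers \cite{Tur,Por}. By a \emph{ruling} we mean a morphism from a smooth projective surface to $\CP^1$ with general fibre $\CP^1$. If a divisor $D$ is contained in fibres, $D_s$ denotes its part over the point $s$.

\begin{thmintro}\label{thm:B}
Let $\Sigma_1,\dots,\Sigma_m\to\CP^1$ be rulings, $m\geq2$, and let $S_1,\dots,S_m\subset\CP^1$ be disjoint finite sets. Let $D_j,D_j'$ be divisors on $\Sigma_j$ lying over $S_j$ with $D_j\cdot D_j'=0$, and put
\[
Z_j=\sum_{s\in S_j}(D_{j,s}\cdot D_{j,s}')\,[s].
\]
Let $X$ be a compact K\"ahler manifold of dimension $m+1$ with a holomorphic map of degree $N$ onto $\Sigma_1\times_{\CP^1}\dots\times_{\CP^1}\Sigma_m$. Then the pulled back classes satisfy
\[
\int_{D_m'}\langle D_1,D_1',\dots,D_{m-1},D_{m-1}',D_m\rangle_{ABC}=\frac{N\,i^m}{m-1}\,\langle Z_1,\dots,Z_m\rangle .
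\]
\end{thmintro}

\noindent\textbf{Related work:} The device of writing a null-homologous cycle as the product of the sum and the difference of two exceptional divisors is taken from \cite{MMS}. Higher ABC Massey products on arbitrary complex manifolds were introduced in \cite{MS}, and an operadic framework for them in \cite{Sop}; see \cite{Den} for Deligne cohomology. Our definition needs the $\del\delbar$-property, and we do not compare it with these for $k>3$. The idea that different formality isomorphisms encode the mixed Hodge structure on the homotopy type appears in work of Pridham \cite{Pri} and Magalh\~aes \cite{Mag}, who constructs obstructions of all orders. Goncharov's Hodge correlators \cite{Gon1,Gon2} give operations of all orders by Feynman integrals, and yield polylogarithms on punctured curves. Lemma \ref{lem:match} is a version of Brown's construction of single-valued multiple polylogarithms \cite{Bro}. To our knowledge, no ABC Massey product of length greater than three had been shown to be non-zero on a Calabi--Yau manifold.

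\section{Higher linking numbers and ABC Massey products}

\subsection{Preliminaries}

\subsubsection{The two zigzags} Let $A$ be a unital commutative bigraded bidifferential algebra (cbba) over $\C$, with $d=\del+\delbar$. Assume that it has the $\del\delbar$-property, i.e.\ that $H_{BC}(A)\to H_A(A)$ is injective. The main example is the algebra $A(X)$ of forms on a compact K\"ahler manifold. The Bott--Chern, Aeppli, $\del$-, $\delbar$- and $d$-cohomologies are then canonically isomorphic. We write $H$ for this algebra, with zero differential. By \cite{DGMS}, the inclusions and projections
\begin{equation}\label{eq:zigzag}
H\longleftarrow(\ker\del,d)\longrightarrow(A,d)\longleftarrow(\ker\delbar,d)\longrightarrow H
\end{equation}
are quasi-isomorphisms. Both projections are denoted by $[\,\cdot\,]$.

A pluripotential quasi-isomorphism is a map of cbbas inducing isomorphisms on $H_{BC}$ and $H_A$. A cbba is strongly formal if a chain of such maps joins it to one with $\del=\delbar=0$.

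\subsubsection{Twisting matrices} Fix integers $r_1,\dots,r_k$. Let $U$ be the algebra of upper triangular matrices with indices $0,\dots,k$. Let $e_p$ be the elementary matrix in position $(p-1,p)$, and grade $U$ by $|e_p|=1-r_p$. The entry $(p,q)$ has \emph{length} $q-p$, and the entry $(0,k)$ is the \emph{corner}.

For a differential graded algebra $B$, form $B\otimes U$ with the Koszul sign rule. A \emph{twisting matrix} over $B$ is a strictly upper triangular $\alpha\in B\otimes U$ of degree $1$ with $d\alpha+\alpha^2=0$. Two twisting matrices define a complex
\[
\Hom(\alpha,\beta)=B\otimes U,\qquad d_{\alpha,\beta}\,\xi=d\xi+\beta\xi-(-1)^{|\xi|}\xi\alpha .
\]
Its cohomology groups are the morphisms of a graded category $\cT(B)$, with composition given by multiplication. A \emph{gauge transformation} $\alpha\to\beta$ is a cocycle of degree $0$ whose diagonal entries are $1$. It is an isomorphism in $\cT(B)$. The following is standard, cf.\ \cite{BK,GoMi}.

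\begin{lem}\label{lem:equiv}
A quasi-isomorphism $\varphi\colon B\to B'$ induces an equivalence $\cT(B)\to\cT(B')$.
\end{lem}
\begin{proof}
Filtering by length shows that $\varphi$ is a quasi-isomorphism on each complex $\Hom(\alpha,\beta)$. Given a twisting matrix $\beta$ over $B'$, we construct $\alpha$ over $B$ and a gauge transformation $G\colon\varphi(\alpha)\to\beta$ by induction on the length. Put $\Theta=d\alpha+\alpha^2$ and $\Omega=dG+\beta G-G\varphi(\alpha)$. Then
\[
d\Theta=\Theta\alpha-\alpha\Theta,\qquad d\Omega+\beta\Omega+\Omega\varphi(\alpha)=-G\varphi(\Theta).
\]
Suppose that $\Theta$ and $\Omega$ vanish in lengths less than $l$. Their parts of length $l$ satisfy $d\Theta_l=0$ and $\varphi(\Theta_l)=-d\Omega_l$. Hence $\Theta_l$ is exact, and changing $\alpha_l$ makes it zero. Now $\Omega_l$ is closed. It is removed by changing $G_l$ and adding a closed element to $\alpha_l$.
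\end{proof}

\subsection{ABC Massey products of any length}

A \emph{natural class} on $\cT(B)$ is a family of elements $L_\alpha\in H^1\Hom(\alpha,\alpha)$ with $L_\beta\,\xi=\xi L_\alpha$ for all $\xi\in H^0\Hom(\alpha,\beta)$. An equivalence induces a bijection on natural classes. On $\cT(H)$ there is a tautological natural class, $L_y=y$. Indeed $d_{y,y}\,y=2y^2=0$, and a cocycle $\xi\in\Hom(y,y')$ of degree $0$ satisfies $y'\xi=\xi y$.

Transport the tautological class from the left end of \eqref{eq:zigzag} to the right end, using Lemma \ref{lem:equiv}. Call the resulting natural class $\kappa$.

\begin{definition}
Let $k\geq3$, and let $x_p\in H^{r_p}$ satisfy $x_px_{p+1}=0$ for $1\leq p<k$. Then $x=\sum x_pe_p$ is a twisting matrix over $H$, and we set
\[
\langle x_1,\dots,x_k\rangle_{ABC}:=\frac{i}{k-1}\cdot(\text{corner of }\kappa_x)\ \in\ H/(x_1H+Hx_k).
\]
\end{definition}

This is well defined because the corner of a coboundary $x\xi-\xi x$ lies in $x_1H+Hx_k$. We will compute it with the dual numbers $\C[\eps]$, $\eps^2=0$.

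\begin{lem}\label{lem:recipe}
Let $\alpha+\eps\dot\alpha$ and $\beta+\eps\dot\beta$ be twisting matrices over $(\ker\del)[\eps]$ and $(\ker\delbar)[\eps]$ which are gauge equivalent over $A[\eps]$. If $[\dot\alpha]=[\alpha]$ and $[\beta]=x$, then $[\dot\beta]$ represents $\kappa_x$. Moreover, for $q-p\geq2$, the entry $(p-1,q)$ of $\frac{i}{q-p}[\dot\beta]$ represents $\langle x_p,\dots,x_q\rangle_{ABC}$.
\end{lem}
\begin{proof}
Let $G+\eps\dot G$ be the gauge transformation. Comparing coefficients of $\eps$ shows that $\dot\alpha$ and $\dot\beta$ are cocycles and that $G\dot\alpha-\dot\beta G=d_{\alpha,\beta}\dot G$. Since $[\dot\alpha]=[\alpha]$, the cocycle $\dot\alpha$ represents the transported class at $\alpha$. By naturality $\dot\beta$ represents it at $\beta$. For the last claim, restrict all matrices to the indices $p-1,\dots,q$. On upper triangular matrices this restriction is multiplicative.
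\end{proof}

\begin{prop}\label{prop:basic}\leavevmode
\begin{enumerate}
\item The products are natural for maps of cbbas with the $\del\delbar$-property. They are invariant under pluripotential quasi-isomorphisms and vanish if $A$ is strongly formal.
\item For $k=3$ the product is the triple ABC Massey product of \cite{AT}, normalized as in \cite{MMS}, up to a sign. The sign is $+$ for classes of even degree.
\end{enumerate}
\end{prop}
\begin{proof}
(1) A map of cbbas induces a map of the diagrams \eqref{eq:zigzag}. It respects the tautological class on the left, hence also $\kappa$. Pluripotential quasi-isomorphisms preserve and reflect the $\del\delbar$-property. If $\del=\delbar=0$, all maps in \eqref{eq:zigzag} are identities, so $\kappa_x=x$ has corner zero.

(2) Lift the entries of $x$ to $\ker\del\cap\ker\delbar$ and write $x^2=\del\delbar\xi$, with $\xi$ of length $2$. Then $x\xi-\xi x$ is $\del\delbar$-closed. Up to the stated sign, its corner represents $i$ times the triple product. Write $x\xi-\xi x=\mu+\del\sigma+\delbar\tau$, with $\mu,\sigma,\tau$ of length $3$ and $\del\mu=\delbar\mu=0$. For $t=1+\eps$ put
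\begin{align*}
\alpha_t&=tx+t^2\del\xi-t^3\del\tau+t\mu,\\
\beta_t&=tx-t^2\delbar\xi+t^3\delbar\sigma+(t-t^3)\mu,\\
G_t&=1+t^2\xi-t^3(\sigma+\tau).
\end{align*}
Checking lengths $1$, $2$ and $3$ shows that $\alpha_t$ and $\beta_t$ are twisting matrices and that $G_t\colon\alpha_t\to\beta_t$ is a gauge transformation. Lemma \ref{lem:recipe} gives $\kappa_x=x-2[\mu]$, and $\frac i2\cdot(-2i)=1$.
\end{proof}

\begin{prop}[= Theorem \ref{thm:A}(1)]
Let $X$ be a connected compact K\"ahler $n$-fold with $b_1=0$ and $n\geq3$. Every ABC Massey product of $k\geq 2n-2$ classes of positive degree vanishes.
\end{prop}
\begin{proof}
Suppose first that some $x_p$ is zero. The diagonal projection $\Pi$ onto the indices $0,\dots,p-1$ then commutes with $x$. By naturality, $\Pi\kappa_x-\kappa_x\Pi$ is a coboundary. Its corner is the corner of $\kappa_x$, so the product vanishes.

Otherwise all $r_p\geq2$, and the product has degree $1+\sum(r_p-1)\geq 2n-1$. Poincar\'e duality gives $H^{2n-1}=0$ and $H^{2n}\subset x_1H$.
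\end{proof}

\subsection{Higher holomorphic linking numbers}

Let $S_1,\dots,S_m\subset\CP^1$ be disjoint finite sets with union $S$, and let $Z_j=\sum_{s\in S_j}\nu_s[s]$ have degree zero. Choose a coordinate $z$ with $\infty\notin S$, and a base point $z_0\in\C\setminus S$. We take $\cL_{j,j}=\sum_{s\in S_j}\nu_s\log|z-s|^2$.

In this subsection matrices are ungraded and upper triangular, with indices $0,\dots,m$ and coefficients in $R=\C$ or $\C[\eps]$. Let $E_j$ be the elementary matrix in position $(j-1,j)$. Near a point $s\in S_j$ we split the indices into $\{0,\dots,j-1\}$ and $\{j,\dots,m\}$ and write
\[
g=\begin{pmatrix}g_-&g_\times\\0&g_+\end{pmatrix}.
\]

\begin{definition}
A \emph{residue datum} $r=(a_s,b_s)_{s\in S}$ assigns to each $s\in S_j$ a column $a_s$ supported in the indices $<j$ and a row $b_s$ supported in the indices $\geq j$, such that $\sum_s\nu_sa_sb_s=0$. It defines the forms
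\[
\eta(r)=\sum_s\nu_sa_sb_s\frac{dz}{z-s},\qquad \zeta(r)=-\sum_s\nu_sa_sb_s\frac{d\bar z}{\bar z-\bar s}
\]
on $\CP^1\setminus S$. A \emph{matching} from $r$ to $r'=(a_s',b_s')$ is a smooth unipotent matrix $g$ on $\CP^1\setminus S$, whose blocks $g_\pm$ extend smoothly over each $s$, such that
\begin{equation}\label{eq:match}
dg=g\,\eta(r)-\zeta(r')\,g,\qquad a_s'=g_-(s)a_s,\qquad b_s=b_s'g_+(s).
\end{equation}
\end{definition}

\begin{lem}\label{lem:match}
Given one of $r$ and $r'$, there is a unique choice of the other and of a matching $g$ with $g(z_0)=1$. Near each $s\in S$ one has $g=O(|\log|z-s||)$.
\end{lem}
\begin{proof}
Let $r'$ be given and put $\zeta=\zeta(r')$. The other case is symmetric. We first find $g$ and a strictly upper triangular matrix $\eta$ of meromorphic forms, with at most simple poles along $S$, such that $dg=g\eta-\zeta g$. The entry $(p,q)$ of this equation reads
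\[
dg_{pq}=\eta_{pq}+\omega_{pq},\qquad \omega_{pq}=-\zeta_{pq}+\sum_{p<l<q}(g_{pl}\eta_{lq}-\zeta_{pl}g_{lq}).
\]
Suppose that the shorter entries are solved. On a curve $d\eta=\eta^2=d\zeta=\zeta^2=0$, so the error $\Omega=dg+\zeta g-g\eta$ satisfies $d\Omega+\zeta\Omega+\Omega\eta=0$. Hence $\omega_{pq}$ is closed. Its periods around the points of $S$ add up to zero, so exactly one $\eta_{pq}$ makes $\eta_{pq}+\omega_{pq}$ exact. This determines $g_{pq}$. If $(p,q)$ lies in a diagonal block at $s$, then $\omega_{pq}$ is smooth at $s$ by induction, and hence so are $\eta_{pq}$ and $g_{pq}$.

Now \eqref{eq:match} determines $a_s$ and $b_s$. It remains to show that $\operatorname{Res}_s\eta=\nu_sa_sb_s$. On a disc around $s$, define holomorphic matrices $u_\pm$ and antiholomorphic matrices $v_\pm$ by
\begin{equation}\label{eq:frames}
du_\pm=u_\pm\eta_\pm,\qquad dv_\pm=-\zeta_\pm v_\pm,\qquad u_\pm(s)=v_\pm(s)=1 .
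\end{equation}
Then $g_\pm=v_\pm\, g_\pm(s)\,u_\pm$, and on the punctured disc
\[
d(v_-^{-1}g_\times u_+^{-1})=g_-(s)\,u_-\eta_\times u_+^{-1}-v_-^{-1}\zeta_\times v_+\,g_+(s).
\]
The first term on the right is meromorphic and the second is antimeromorphic. Integrating around $s$ gives $g_-(s)\operatorname{Res}_s\eta=\nu_sa_s'b_s'\,g_+(s)$, as required. Integrating radially gives the growth estimate.
\end{proof}

Let $r^0=(a_s^0,b_s^0)$ be the datum in which, for $s\in S_j$, the vectors $a_s^0$ and $b_s^0$ are the unit vectors with indices $j-1$ and $j$. Thus $\zeta(r^0)=-\delbar\Lambda$, where $\Lambda=\sum_j\cL_{j,j}E_j$. We apply Lemma \ref{lem:match} twice, first over $\C$ and then over $\C[\eps]$, and obtain matchings
\begin{equation}\label{eq:twomatch}
g\colon r\to r^0,\qquad g_\eps\colon(1+\eps)r\to r_\eps .
\end{equation}
Here $1+\eps$ multiplies both $a_s$ and $b_s$, so it turns $\eta=\eta(r)$ into $(1+2\eps)\eta$. By uniqueness the second matching reduces to the first modulo $\eps$. Hence $g_\eps=(1+2\eps\chi)g$ for a strictly upper triangular matrix of functions $\chi$. The $(1,0)$-part of \eqref{eq:match} gives
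\begin{equation}\label{eq:chi}
\del\chi=g\eta g^{-1},
\end{equation}
and the datum $r_\eps$ consists of the vectors
\begin{equation}\label{eq:reps}
a_s^0+\eps\big(a_s^0+2\chi_-(s)a_s^0\big),\qquad b_s^0+\eps\big(b_s^0-2b_s^0\chi_+(s)\big).
\end{equation}

\begin{prop}\label{prop:L}
The functions $\cL_{j,l}$ of \eqref{eq:recursion} exist and are unique up to constants. Up to constants, $\cL_{j,l}=\chi_{j-1,l}$ for all $j\leq l$.
\end{prop}
\begin{proof}
The form $\theta=dg\,g^{-1}=\del\chi+\delbar\Lambda$ satisfies $d\theta=\theta\wedge\theta$. Thus, outside $S$,
\begin{equation}\label{eq:flat}
\delbar\del\chi=\del\chi\wedge\delbar\Lambda+\delbar\Lambda\wedge\del\chi .
\end{equation}
Near $s\in S_j$ we have $g\,a_sb_s\,g^{-1}=g_-a_sb_sg_+^{-1}=E_j+O(|z-s|)$. By \eqref{eq:chi}, the form $\del(\chi-\Lambda)$ therefore has logarithmic growth. In particular it lies in $L^3$, so the Cauchy transform gives it a continuous local $\del$-primitive. This primitive differs from $\chi-\Lambda$ by an antiholomorphic function of logarithmic growth on the punctured disc, and such a function extends over $s$. Hence $\chi-\Lambda$ is continuous on $\CP^1$.

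Its entries of length $1$ are antiholomorphic by \eqref{eq:chi}, and so they are constant. Now \eqref{eq:flat} is \eqref{eq:recursion}. Uniqueness follows by induction on $l-j$, since a continuous function on $\CP^1$ that is harmonic outside a finite set is constant.
\end{proof}

In particular, $\cL_{j,l}$ depends only on $Z_j,\dots,Z_l$, and the numbers \eqref{eq:link} are well defined.

\begin{prop}\label{prop:transc}
Suppose that $Z_1,\dots,Z_w$ are non-zero. The germ of $\cL_{1,w}$ at any point $z_0\notin S$ is real analytic. It is transcendental over the field generated over $\C$ by the iterated integrals of length less than $w$ of rational $1$-forms regular at $z_0$, together with their conjugates. In particular it is not constant.
\end{prop}
\begin{proof}
We may take $m=w$ and use $z_0$ as the base point. Near $z_0$, solve $du_t=t\,u_t\eta$ and $dv=-\zeta(r^0)v$ with initial value $1$. Then $g=vu_1$. Factoring $g_\eps$ in the same way gives
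\[
\chi=v\,\dot u\,u_1^{-1}v^{-1}+(\text{antiholomorphic}),\qquad \dot u=\tfrac{d}{dt}\big|_{t=1}u_t .
\]
So $\chi_{0,w}$ is a finite sum of products of holomorphic and antiholomorphic germs.

Suppose that it is a root of a non-zero polynomial whose coefficients lie in the ring generated by the stated germs. Since $z$ and $\bar z$ are independent variables in a power series, this identity persists when we continue only the holomorphic factors along a loop avoiding all poles involved.

Choose $s_j\in S_j$ with $\nu_{s_j}\neq0$ and a simple loop $\tau_j$ around $s_j$. Continuation along $\tau_j$ multiplies $u_t$ on the left by $1+2\pi i\,t\,\nu_{s_j}E_j+(\text{longer entries})$. Hence the commutator $\tau=[\tau_1,[\tau_2,\dots[\tau_{w-1},\tau_w]\dots]]$ multiplies it by
\[
1+Ct^wE_1\cdots E_w,\qquad C=\pm(2\pi i)^w\nu_{s_1}\cdots\nu_{s_w}\neq0 .
\]
Thus $\tau$ adds $wC$ to $\chi_{0,w}$. As it lies in the $w$-th term of the lower central series, it fixes all iterated integrals of length less than $w$. Iterating $\tau$ produces infinitely many roots of the same polynomial, which is impossible.
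\end{proof}

\begin{ex}\label{ex:dilog}
The Bloch--Wigner dilogarithm $\mathcal D$ is continuous on $\CP^1$ and satisfies $d\mathcal D=\log|z|\,d\arg(1-z)-\log|1-z|\,d\arg z$, see \cite{Zag}. Hence
\[
4i\,\delbar\del\mathcal D=d\log|z|^2\wedge d\log|1-z|^2 .
\]
For $l=j+1$, the right-hand side of \eqref{eq:recursion} is $d\cL_{j,j}\wedge d\cL_{l,l}$. Uniqueness gives
\[
\langle Z_1,Z_2,Z_3\rangle=\frac{i}{\pi^2}\,V,\qquad
V=\sum_{s_j\in S_j}\nu_{s_1}\nu_{s_2}\nu_{s_3}\,\mathcal D\Big(\frac{s_3-s_1}{s_2-s_1}\Big).
\]
This is a multiple of Goncharov's Chow dilogarithm \cite{Gon0}. Each value of $\mathcal D$ is the signed volume of the ideal tetrahedron $(\infty,s_1,s_2,s_3)$ in hyperbolic $3$-space. If $Z_j=P_j-Q_j$, the sum runs over the eight oriented faces of the ideal octahedron with opposite vertices $P_j,Q_j$. So $V$ is the signed volume of that octahedron.
\end{ex}

\subsection{Higher linking numbers and Massey products}

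Let $\Sigma_j,S_j,D_j,D_j',Z_j$ be as in Theorem \ref{thm:B}, so that $\nu_s=D_{j,s}\cdot D'_{j,s}$. Let $X$ be any compact K\"ahler manifold with a holomorphic map to the fibre product of the $\Sigma_j$. We omit pullbacks from the notation. Choose closed real $(1,1)$-forms $c_j$ on $\Sigma_j$ with integral $1$ over the fibres, and put $\gamma=\frac{i}{2\pi}$. In the sequence
\begin{equation}\label{eq:sequence}
D_1,\ D_1',\ D_2,\ D_2',\ \dots,\ D_m,\ D_m'
\end{equation}
consecutive classes have product zero, because $H^4(\Sigma_j)=\C$ and $S_j\cap S_{j+1}=\emptyset$. We compute the products of all its segments.

\begin{thm}\label{thm:classes}
Segments of \eqref{eq:sequence} of even length $\geq4$ have ABC Massey product zero. For $j<l$ and $w=l-j$ one has, modulo indeterminacy,
\begin{align*}
\langle D_j,D_j',\dots,D_{l-1}',D_l\rangle_{ABC}&=\frac{i\gamma^w}{w}\sum_{s\in S_l}\cL_{j,l-1}(s)\,[c_j\cdots c_{l-1}]\,[D_{l,s}],\\
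\langle D_j',D_{j+1},\dots,D_l,D_l'\rangle_{ABC}&=-\frac{i\gamma^w}{w}\sum_{s\in S_j}\cL_{j+1,l}(s)\,[c_{j+1}\cdots c_l]\,[D_{j,s}'].
\end{align*}
\end{thm}

To prove this we turn residue data into smooth twisting matrices on $X$, and matchings into gauge transformations.

\subsubsection{Forms near a fibre} Choose small discs $\Delta_s$ around the points $s\in S$, with disjoint closures. Fix $s\in S_j$, and let $T_s\subset\Sigma_j$ be the preimage of $\Delta_s$. The surface $\Sigma_j$ is an iterated blow-up of a $\CP^1$-bundle over $\CP^1$. So its fibres are trees of smooth rational curves with normal crossings, and
\[
H^{2,0}(\Sigma_j)=H^{2,1}(\Sigma_j)=0,\qquad H^3_c(T_s)\cong H_1(T_s)=0,
\]
\[
\cO(T_s)=\cO(\Delta_s),\qquad H^q(T_s,\cO)=0\quad(q>0).
\]

Let $\sigma$ be the canonical meromorphic section of $\cO(D_{j,s})$. Choose a Hermitian metric with $\|\sigma\|=1$ outside a compact subset of $T_s$. Let $\ell_s$ be its Chern form, and put $\lambda_s=\gamma\,\del\log\|\sigma\|^2$. Both have compact support in $T_s$, and $d\lambda_s=\ell_s$ away from the fibre over $s$. Define $\ell_s'$ and $\lambda_s'$ from $D_{j,s}'$ in the same way.

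In suitable local coordinates, $z-s$ is a monomial, and $\lambda_s$ is a smooth form plus a linear combination of the logarithmic differentials of the variables in that monomial. Therefore
\begin{equation}\label{eq:smooth}
(z-s)\lambda_s\quad\text{and}\quad dz\wedge\lambda_s\quad\text{are smooth,}
\end{equation}
and likewise for $\lambda_s'$. Let $\rho$ be a real smooth function on $\Delta_s$ which is $0$ near $s$ and $1$ near the boundary.

\begin{lem}\label{lem:psi}
There is a smooth $(2,1)$-form $\psi_s$ on $T_s$ with $d\psi_s=-\ell_s\ell_s'$, which equals $\gamma\nu_s\,c_j\,\frac{dz}{z-s}$ outside a compact set.
\end{lem}
\begin{proof}
Put $\psi=\gamma\nu_s\rho\,c_j\frac{dz}{z-s}$. The $(2,2)$-form $\ell_s\ell_s'+d\psi$ has compact support. For $f\in\cO(\Delta_s)$, the Poincar\'e--Lelong formula gives
\[
\int_{T_s}f\ell_s\ell_s'=\int_{D_{j,s}}f\ell_s'=\nu_sf(s).
\]
Integration over the fibres and Cauchy's formula give $\int_{T_s}f\,d\psi=2\pi i\gamma\nu_sf(s)=-\nu_sf(s)$. Since $H^q(T_s,\cO)=0$ for $q>0$, Serre duality \cite{Ser} identifies the compactly supported Dolbeault group $H^{2,2}_c(T_s)$ with the topological dual of $\cO(T_s)$. Hence $\ell_s\ell_s'+d\psi=\delbar\psi'$ for a compactly supported $(2,1)$-form $\psi'$. Take $\psi_s=\psi-\psi'$.
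\end{proof}

\subsubsection{The twisting matrices} Let $U$ be the graded matrix algebra belonging to \eqref{eq:sequence}. It has indices $0,\dots,2m$, and $|e_p|=-1$. We map the ungraded matrices of the previous subsection to $A(X)\otimes U$ by the non-unital algebra homomorphism $\iota$ which sends the $p$-th diagonal idempotent to the $2p$-th, and
\[
\iota(E_j)=\gamma\,c_j\,e_{2j-1}e_{2j}.
\]
These elements are closed and of degree $0$. So $\iota$ extends to matrices of forms on open subsets of $\CP^1$ and commutes with $\del$ and $\delbar$.

Over $\Delta_s$, $s\in S_j$, we also need the index $2j-1$. Let $U_s$ be the algebra of upper triangular matrices with indices $0<\dots<j-1<\ast<j<\dots<m$. It has three groups of indices, denoted $-$, $\ast$ and $+$. Give the diagonal blocks degree $0$, the blocks $(-,\ast)$ and $(\ast,+)$ degree $-1$, and the block $(-,+)$ degree $-2$. There is a homomorphism
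\[
\iota_s\colon A(T_s)\otimes U_s\longrightarrow A(X|_{\Delta_s})\otimes U
\]
which pulls back forms and agrees with $\iota$ on the blocks $(-,-)$ and $(+,+)$. It sends the idempotent of $\ast$ to that of $2j-1$, and the elementary matrices $(j-1,\ast)$ and $(\ast,j)$ to $e_{2j-1}$ and $e_{2j}$. We place columns $a_s$, rows $b_s$ and matrices $g_\times$ in the blocks $(-,\ast)$, $(\ast,+)$ and $(-,+)$. Then
\begin{equation}\label{eq:iota}
\iota(g)=\iota_s(g_-+g_++\gamma c_j\,g_\times).
\end{equation}
All of this is extended $R$-linearly.

Let $r=(a_s,b_s)$ be a residue datum and $\eta=\eta(r)$. Put $\alpha_s=\eta_-+\eta_++F+F'+\Psi$, where
\begin{align*}
F&=\ell_sa_s+\eta_-\lambda_sa_s,\qquad F'=\ell_s'b_s-\lambda_s'b_s\eta_+,\\
\Psi&=\psi_s\,a_sb_s+\gamma c_j\Big(\eta_\times-\nu_s\frac{dz}{z-s}\,a_sb_s\Big).
\end{align*}
This is smooth by \eqref{eq:smooth}. Near the boundary of $\Delta_s$ it equals $\eta_-+\eta_++\gamma c_j\eta_\times$. By \eqref{eq:iota}, the matrices $\iota_s(\alpha_s)$ over the discs and $\iota(\eta)$ outside them glue to a matrix $\alpha(r)$ on $X$.

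Define $\beta_s$ and $\beta(r)$ by the same formulas, replacing $\eta,\lambda_s,\lambda_s',\psi_s$ and $\frac{dz}{z-s}$ by $\zeta(r),\bar\lambda_s,\bar\lambda_s',\bar\psi_s$ and $-\frac{d\bar z}{\bar z-\bar s}$. The pieces glue because $\bar\gamma=-\gamma$. Finally put
\[
y(r)=\sum_{s\in S}\big[\iota_s(\ell_sa_s+\ell_s'b_s)\big]\in H(X)\otimes U\otimes R .
\]

\begin{lem}\label{lem:lift}
The matrices $\alpha(r)$ and $\beta(r)$ are twisting matrices over $\ker\del$ and $\ker\delbar$ respectively, and $[\alpha(r)]=[\beta(r)]=y(r)$.
\end{lem}
\begin{proof}
We treat $\alpha(r)$; the proof for $\beta(r)$ is the same. Outside the discs, and in the diagonal blocks, the twisting equation follows from $d\eta=\eta^2=0$. From $d\lambda_s=\ell_s$ and $d\lambda_s'=\ell_s'$ we get
\[
dF+\eta_-F=0,\qquad dF'+F'\eta_+=0
\]
away from the fibre over $s$, hence everywhere. Forms of holomorphic degree at least $3$ vanish on the surface $T_s$. So the remaining block is
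\[
d\Psi+\eta_-\Psi+\Psi\eta_++FF'=(d\psi_s+\ell_s\ell_s')\,a_sb_s=0 .
\]

Next consider $\alpha(r)-\sum_s\iota_s(\ell_sa_s+\ell_s'b_s)$. Cut off the polar parts of $\eta$ by $\rho$, and use that $\psi_s-\gamma\nu_s\rho\,c_j\frac{dz}{z-s}$ has compact support in $T_s$. This shows that each entry is a sum of terms $c\wedge\omega$. Here $c$ is a product of some of the $c_j$, and $\omega$ is a global smooth form, either of type $(1,0)$ on $\CP^1$ or of type $(2,0)$ or $(2,1)$ on some $\Sigma_j$. Such an $\omega$ is $\del$-closed for reasons of type. It is $\del$-exact because the corresponding Hodge numbers vanish.
\end{proof}

\begin{lem}\label{lem:gauge}
If there is a matching from $r$ to $r'$, then $\alpha(r)$ and $\beta(r')$ are gauge equivalent over $A(X)\otimes R$.
\end{lem}
\begin{proof}
Let $g$ be the matching, $\eta=\eta(r)$ and $\zeta=\zeta(r')$. Outside the discs we take $\iota(g)$, completed by $1$ in the odd diagonal positions. It suffices to find, for each $s\in S_j$, a gauge transformation $\alpha_s\to\beta_s$ which agrees outside a compact subset of $T_s$ with
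\[
G=g_-+1_\ast+g_++\gamma\rho\,c_j\,g_\times .
\]
By \eqref{eq:match}, the error $\Omega=dG+\beta_sG-G\alpha_s$ has compact support and no diagonal blocks.

Its block $(-,\ast)$ is $\widetilde F-g_-F$, where $\widetilde F$ is the corresponding block of $\beta_s$. With the frames \eqref{eq:frames} we have
\begin{align*}
F&=u_-^{-1}\ell_sa_s+(d+\eta_-)\big((1-u_-^{-1})\lambda_sa_s\big),\\
\widetilde F&=v_-\ell_sa_s'+(d+\zeta_-)\big((1-v_-)\bar\lambda_sa_s'\big).
\end{align*}
Both primitives have compact support, and they are smooth by \eqref{eq:smooth}. Now $g_-$ intertwines $d+\eta_-$ with $d+\zeta_-$, and
\[
g_-u_-^{-1}a_s=v_-\,g_-(s)a_s=v_-a_s' .
\]
Hence $\widetilde F-g_-F=(d+\zeta_-)K$ for a smooth $K$ with compact support.

The block $(\ast,+)$ is $\widetilde F'g_+-F'$. Here
\[
F'=\ell_s'b_su_++d\xi-\xi\eta_+,\qquad \xi=\lambda_s'b_s(1-u_+),
\]
and there is a corresponding formula for $\widetilde F'$ with $v_+^{-1}$ in place of $u_+$. Since $b_s'v_+^{-1}g_+=b_s'g_+(s)u_+=b_su_+$, this block equals $dK'-K'\eta_+$ for a smooth $K'$ with compact support.

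Replace $G$ by $G-K-K'$. The new error $\Omega$ has compact support and lies in the block $(-,+)$. It satisfies $d\Omega+\zeta_-\Omega+\Omega\eta_+=0$, so $v_-^{-1}\Omega u_+^{-1}$ is a matrix of closed $3$-forms. As $H^3_c(T_s)=0$, it equals $dK''$ with $K''$ compactly supported. Subtracting $v_-K''u_+$ from $G$ removes the error.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:classes}]
Apply Lemmas \ref{lem:lift} and \ref{lem:gauge} to the second matching in \eqref{eq:twomatch}. The twisting matrices $\alpha((1+\eps)r)$ and $\beta(r_\eps)$ are gauge equivalent. The class of the first is $(1+\eps)y(r)$. The class of the second reduces modulo $\eps$ to
\[
x=y(r^0)=\sum_j\big([D_j]e_{2j-1}+[D_j']e_{2j}\big).
\]
So Lemma \ref{lem:recipe} applies. By \eqref{eq:reps}, the coefficient of $\eps$ in $y(r_\eps)$ is
\[
x+2\sum_{s\in S}\Big[\iota_s\big(\ell_s\,\chi_-(s)a_s^0-\ell_s'\,b_s^0\chi_+(s)\big)\Big].
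\]
It has no entries of even length. For $j<l$, its entries $(2j-2,2l-1)$ and $(2j-1,2l)$ are
\[
2\gamma^w\sum_{s\in S_l}\chi_{j-1,l-1}(s)[c_j\cdots c_{l-1}][D_{l,s}]
\quad\text{and}\quad
-2\gamma^w\sum_{s\in S_j}\chi_{j,l}(s)[c_{j+1}\cdots c_l][D_{j,s}'].
\]
Multiply by $\frac{i}{2w}$ and use Proposition \ref{prop:L}. The additive constants contribute multiples of $[D_l]$ and $[D_j']$, which lie in the indeterminacy.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $h$ be the class of a point of $\CP^1$, and let $2\leq l\leq m$. The class $[D_l']$ annihilates $[D_1]$ and $[D_l]$, hence the indeterminacy of $\langle D_1,D_1',\dots,D_l\rangle_{ABC}$. On $\Sigma_l$ we have $[D_{l,s}][D_l']=\nu_s\,h[c_l]$. Moreover $\int_Xh\,c_1\cdots c_m=N$. Theorem \ref{thm:classes} therefore gives
\begin{equation}\label{eq:pairing}
\int_X\langle D_1,D_1',\dots,D_l\rangle_{ABC}\,[D_l']\,[c_{l+1}\cdots c_m]
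=\frac{N\,i^l}{l-1}\,\langle Z_1,\dots,Z_l\rangle .
\end{equation}
The theorem is the case $l=m$.
\end{proof}

\section{Construction of the manifolds}

\subsection{Overview} Fix $n=m+1\geq3$ and distinct points $P_j,Q_j$, which we may take in $\C$. We need a Calabi--Yau $n$-fold that maps onto a fibre product $W$ of $m$ rulings, the $j$-th having reducible fibres over $P_j$ and $Q_j$. We split $-K_W$ into two linear systems with base points. When these are resolved, the fixed part turns out to equal the discrepancy. So the resolution $\widetilde W$ has a base point free anticanonical system for every $m$, and $X$ will be an anticanonical hypersurface in $\widetilde W\times\CP^1$. The local structure resembles that of the varieties of Hulek and Verrill \cite{HV}.

\subsection{The fibre product} Let $\Sigma_j$ be the blow-up of $\CP^1\times\CP^1$, with coordinates $(z,t_j)$, at $(P_j,0)$ and $(Q_j,\infty)$. It is ruled by $z$. Let $\Gamma_j$ and $\Gamma_j'$ be the strict transforms of $\{t_j=\infty\}$ and $\{t_j=0\}$. They are disjoint sections, and
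\[
-K_{\Sigma_j}=2h+\Gamma_j+\Gamma_j' .
\]
The functions
\[
u_j=t_j(z-Q_j),\qquad v_j=(z-P_j)/t_j
\]
define sections of $\cO(h+\Gamma_j)$ and $\cO(h+\Gamma_j')$. The blow-up charts show that the first has no zero on $\Gamma_j$ and the second has none on $\Gamma_j'$. They also identify $\Sigma_j\setminus(\Gamma_j\cup\Gamma_j')$ with the surface
\[
u_jv_j=(z-P_j)(z-Q_j)
\]
in the total space of $\cO_{\CP^1}(1)^{\oplus2}$.

Put $W=\Sigma_1\times_{\CP^1}\dots\times_{\CP^1}\Sigma_m$. At most one factor has a singular fibre over any given point, so $W$ is a smooth rational $n$-fold. Sections of a ruling avoid its critical points. Hence the pullbacks of the $\Gamma_j$ and $\Gamma_j'$ form a divisor with simple normal crossings. The relative canonical class of $W$ is the sum of those of the factors, so
\[
-K_W=M+M',\qquad M=h+\sum_j\Gamma_j,\qquad M'=h+\sum_j\Gamma_j' .
\]

\subsection{The resolution} For $I\subset\{1,\dots,m\}$ with $|I|\geq2$, blow up the strict transforms of the intersections $\bigcap_{j\in I}\Gamma_j$ in order of increasing dimension. Then do the same for the $\Gamma_j'$. Call the result $b\colon\widetilde W\to W$, and call the exceptional prime divisors $\Gamma_I$ and $\Gamma_I'$.

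\begin{lem}\label{lem:bpf}
The system $|-K_{\widetilde W}|$ is base point free. It embeds the open subset $W^\circ=W\setminus\bigcup_j(\Gamma_j\cup\Gamma_j')$.
\end{lem}
\begin{proof}
Consider the subsystem of $|M|$ spanned by $1,z,u_1,\dots,u_m$. It has no base points outside $\bigcup\Gamma_j$. Take a point lying on $\Gamma_j$ exactly for $j\in J\neq\emptyset$, and let $w_j$ be local equations of these divisors. Since $u_j$ has an exact simple pole along $\Gamma_j$, the base ideal at this point is generated by the monomials
\[
\prod_{l\in J\setminus\{j\}}w_l,\qquad j\in J .
\]

The equations of the $\Gamma_j$ and the $\Gamma_j'$ through the point form two disjoint groups of local coordinates. In each group, $b$ is the toric map given by the barycentric subdivision of the orthant. The divisor $\Gamma_I$, $I\subset J$, corresponds to the characteristic vector of $I$. The order of the base ideal along a weight vector $(q_j)_{j\in J}$ is $\sum q_j-\max q_j$. This function is linear on every cone of the subdivision, and takes the value $|I|-1$ on the characteristic vector of $I$. So the base ideal pulls back to $\cO(-E)$, where $E=\sum_I(|I|-1)\Gamma_I$. Hence $b^*M-E$ is base point free. The same holds for $b^*M'-E'$, where $E'=\sum_I(|I|-1)\Gamma_I'$.

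The discrepancy of $\Gamma_I$, and of $\Gamma_I'$, is also $|I|-1$. Therefore
\[
-K_{\widetilde W}=(b^*M-E)+(b^*M'-E')
\]
is base point free. On $W^\circ$ the two subsystems give the map $([1:z:u_1:\dots:u_m],[1:z:v_1:\dots:v_m])$, which is an embedding.
\end{proof}

Let $Y=\widetilde W\times\CP^1$, and let $X\in|-K_Y|$ be general. By Bertini's theorem and adjunction, $X$ is a smooth projective $n$-fold with trivial canonical bundle. The projection $X\to W$ has degree $2$.

\subsection{Fundamental group and holonomy}

\begin{prop}\label{prop:CY}
The manifold $X$ is connected and simply connected. Its Ricci-flat K\"ahler metrics have holonomy $\SU(n)$.
\end{prop}
\begin{proof}
Since $Y$ is rational, $H^q(Y,\cO)=0$ for $q>0$, and dually $H^q(Y,K_Y)=0$ for $q\leq n$. The sequence $0\to K_Y\to\cO_Y\to\cO_X\to0$ shows that $X$ is connected and that $h^{0,q}(X)=0$ for $0<q<n$.

Next, $W^\circ$ is simply connected. It contains the dense Zariski open set
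\[
\big(\CP^1\setminus\{P_1,Q_1,\dots,P_m,Q_m\}\big)\times(\C^*)^m,
\]
so its fundamental group is generated by loops in these factors. Loops in the first factor contract along the section $t_1=\dots=t_m=1$, which is a copy of $\CP^1$ in $W^\circ$. The loop in the $j$-th factor $\C^*$ is an orbit of the circle action on $W^\circ$ that rotates $t_j$. This action has a fixed point, where $z=P_j$ and $u_j=v_j=0$. So its orbits are contractible.

A general hyperplane section of a smooth connected quasi-projective variety of dimension at least $3$ has the same fundamental group as the variety \cite[Part II, \S1.2]{GM}. By Lemma \ref{lem:bpf}, this applies to $X\cap(W^\circ\times\CP^1)$. Thus $X$ has a simply connected dense Zariski open subset, and is itself simply connected.

By Yau's theorem and the decomposition theorem \cite{Bea}, $X$ is a product of irreducible manifolds with holonomy $\SU$ or $\Sp$. A proper factor, or a holomorphic symplectic form, would give $h^{q,0}(X)\neq0$ for some $0<q<n$. Hence the holonomy is $\SU(n)$.
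\end{proof}

\subsection{Choice of divisors and evaluation of the products}

\begin{proof}[Proof of Theorem \ref{thm:A}(2)]
Let $C_{P_j},C_{Q_j}\subset\Sigma_j$ be the two exceptional curves, and set
\[
D_j=C_{Q_j}+C_{P_j},\qquad D_j'=C_{Q_j}-C_{P_j}.
\]
The local intersection numbers are $+1$ over $P_j$ and $-1$ over $Q_j$. Thus $D_j\cdot D_j'=0$ and $Z_j=P_j-Q_j$. Proposition \ref{prop:CY} and Theorem \ref{thm:B} with $N=2$ give the manifold and the formula.

By \eqref{eq:pairing}, the product $\langle D_1,D_1',\dots,D_l\rangle_{ABC}$ of length $2l-1$ is non-zero whenever
\[
\cL_{1,l-1}(P_l)\neq\cL_{1,l-1}(Q_l).
\]
The function $\cL_{1,l-1}$ depends only on the first $l-1$ pairs of points. Away from them it is real analytic and non-constant, by Proposition \ref{prop:transc}. So for any choice of those pairs, the inequality holds for $(P_l,Q_l)$ outside a proper real analytic subset. Choosing the pairs in turn makes all these products non-zero, for $l=2,\dots,n-1$.
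\end{proof}

\begin{ex}\label{ex:borromean}
For $n=4$, Example \ref{ex:dilog} gives
\[
\int_{D_3'}\langle D_1,D_1',D_2,D_2',D_3\rangle_{ABC}=\frac{V}{\pi^2},
\]
where $V$ is the signed volume of the ideal octahedron. Take pairs that are projectively equivalent to $\{0,\infty\}$, $\{1,-1\}$, $\{i,-i\}$. Each $\cL_{j,j}$ then takes equal values at the two points of each other pair. By Theorem \ref{thm:classes}, all segments of \eqref{eq:sequence} of length $3$ or $4$ have product zero. The octahedron is regular, so
\[
|V|=4\,\mathcal D(i)=4\sum_{q\geq0}\frac{(-1)^q}{(2q+1)^2},
\]
and the fivefold product is non-zero.
\end{ex}

\begin{rem}
Two questions remain open here. We have not produced non-zero products of even length. We also do not know whether, for each $k$, there is a Calabi--Yau manifold which carries a non-zero product while all its products of length less than $k$ vanish.
\end{rem}

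\end{document}
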